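# Nonlinear gyrokinetics as a limit of the Vlasov–Poisson system, uniformly in the Debye length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the nonlinear electrostatic gyrokinetic equation in a uniform magnetic field, with gyroaverages and polarization density, from the three-dimensional Vlasov–Poisson system with Boltzmann electrons. The data have finite Sobolev regularity and need not be prepared. The estimates are uniform in the Debye length, which may be zero, and the error is of first order in the gyrokinetic parameter. For prepared data the approximation holds as long as the gyrokinetic solution is smooth. As a corollary we obtain the Hasegawa–Mima equation from the Vlasov equation on arbitrarily long time intervals.

## 1. Introduction

### 1.1 The problem

Butori, Flandoli and Tahraoui [BFT] recently derived the Hasegawa–Mima equation, locally in time, from a fluid model. They assume that the ions are cold and that the plasma is quasineutral and two-dimensional. In plasma physics, Hasegawa–Mima is the cold-ion limit of the nonlinear gyrokinetic equation [FC, DKOL, BH], the standard model of turbulence in fusion plasmas. We derive the gyrokinetic equation itself, with none of those three assumptions.

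In units of the ion cyclotron frequency, thermal Larmor radius and temperature, the ions obey
$$
\partial_{t'}F+v\cdot\nabla_{x'}F+(v\times e_3-\nabla_{x'}\Phi)\cdot\nabla_vF=0,\qquad -\lambda^2\Delta_{x'}\Phi=\int F\,dv-e^{\tau\Phi+\varepsilon\nu}.
$$
Here $\tau=T_i/T_e>0$, the background density is $e^{\varepsilon\nu}$, and $\lambda\in[0,1]$ is the ratio of the Debye length to the Larmor radius. Put $M=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $\mu=\sqrt M$. The gyrokinetic ordering is
$$
t=\varepsilon t',\qquad x=(x_1,x_2,z)=(x_1',x_2',\varepsilon x_3'),\qquad F=M+\varepsilon\mu f,\qquad \Phi=\varepsilon\phi .
$$
We take $x\in\mathbb X$, a product of three factors, each a line or a circle. Write
$$
v^\perp=(v_2,-v_1,0),\quad \nabla^\perp=(\partial_2,-\partial_1,0),\quad \nabla_\varepsilon=(\partial_1,\partial_2,\varepsilon\partial_z),\quad \rho[f]=\int f\mu\,dv,
$$
$$
A=\nabla_v+\tfrac v2,\quad A^*=-\nabla_v+\tfrac v2,\quad \Omega=v^\perp\cdot\nabla_v,\quad \mathcal T=v_\perp\cdot\nabla_\perp+\Omega,\quad \mathcal T_\varepsilon=v\cdot\nabla_\varepsilon+\Omega .
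$$
A subscript $\perp$ denotes the first two components. With no approximation, the system becomes
$$
\partial_tf+\varepsilon^{-1}\mathcal T_\varepsilon(f+\phi\mu)+\nabla_\varepsilon\phi\cdot A^*f=0,\tag{V}
$$
$$
-\lambda^2\nabla_\varepsilon\cdot\nabla_\varepsilon\phi+\varepsilon^{-1}\big(e^{\varepsilon(\tau\phi+\nu)}-1\big)=\rho[f].\tag{P}
$$

Let $X=x+v^\perp$ be the guiding centre. In the coordinates $(X,v)$, the operator $\mathcal T$ generates the rotations of $v_\perp$. The gyroaverage $P=\frac1{2\pi}\int_0^{2\pi}e^{\theta\mathcal T}d\theta$ projects orthogonally onto functions of $(X,|v_\perp|,v_3)$. For $a=a(x)$,
$$
Pa=\big(J_0(|v_\perp||\nabla_\perp|)a\big)(X),\qquad \rho[\mu Pa]=\Gamma_0a,\qquad \Gamma_0(k)=\int J_0(|k_\perp||v_\perp|)^2M\,dv ,
$$
where $J_0$ is the Bessel function. The gyrokinetic system with Debye parameter $\lambda_0\in[0,1]$ is
$$
\begin{gathered}
\partial_tg+v_3\partial_z\big(g+\mu P\phi[g]\big)-\nabla^\perp P\phi[g]\cdot\nabla_x g=0,\qquad g=Pg,\\
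\phi[g]=D^{-1}(\rho[g]-\nu),\qquad D=\tau+1-\Gamma_0-\lambda_0^2\Delta_\perp .
\end{gathered}\tag{GK}
$$
The term $(1-\Gamma_0)\phi$ accounts for the polarization density. The usual model has $\lambda_0=0$.

Profile gradients are included. Suppose $x_2$ and $z$ are periodic, and write $g=\mu(G+g')$ with $G=n(X_1)+\frac12\vartheta(X_1)(|v|^2-3)$ and $\nu=\rho[\mu G]$. Then the equation for $g'$ has the density- and temperature-gradient drive $\partial_1G\,\partial_2P\phi$.

### 1.2 Previous results

* For prescribed or smoothed electric fields, gyroaveraging is justified in [GHN, Po, FR].
* Self-consistent finite Larmor radius limits are due to Frénod–Sonnendrücker [FS], Bostan [Bo], Han-Kwan [HK1] and Bostan–Finot–Hauray [BFH]. In their scaling the Poisson equation gains derivatives, and the field does not enter the singular part of the Vlasov equation. Their limits have no polarization density.
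* Quasineutral limits for cold magnetized plasmas give fluid equations [Br, GSR, HK2, BCY].
* Han-Kwan and Rousset [HKR] proved the kinetic quasineutral limit in Sobolev spaces under a Penrose condition, for short times and without magnetic field.
* Bedrossian and Wang [BW] analysed the linearized magnetized equation and its undamped Bernstein waves.

To my knowledge, the field equation in (GK) has only been derived formally. Ghendrih, Hauray and Nouri [GHN] single out the limit with finite Larmor radius and much smaller Debye length as untreated. Giorgi and Hauray [GH] call it "a very difficult mathematical challenge". We carry it out in the standard near-Maxwellian ordering.

### 1.3 New results

Let $\|\cdot\|$ be the norm of $L^2(\mathbb X\times\mathbb R^3)$ and $|\cdot|_j$ that of $H^j(\mathbb X)$. With $N=A^*\cdot A$, let $\mathcal H^j$ be the space with norm
$$\|f\|_j=\|(1-\Delta_x+N)^{j/2}f\|.$$
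Fix $\tau>0$, $\nu\in H^\infty(\mathbb X)$ and an even integer $s=2m\ge8$. Constants may depend on these and on $\mathbb X$, but never on $\varepsilon$ or $\lambda$. A *solution* on $[0,T]$ lies in $L^\infty_t\mathcal H^s\cap\mathrm{Lip}_t\mathcal H^{s-2}$ and has potential in $L^\infty_tH^s$.

**Theorem 1 (arbitrary data).** For every $B_0$ there are $T,\varepsilon_0,C>0$ with the following property. Let $0<\varepsilon\le\varepsilon_0$ and $\lambda,\lambda_0\in[0,1]$. Let $\|f_0\|_s,\|g_0\|_s\le B_0$, with $g_0=Pg_0$.

(a) The systems (V)–(P) and (GK) have unique solutions on $[0,T]$ with these data, and $\|f(t)\|_s+\|g(t)\|_s\le C$.

(b) For $0\le t\le T$,
$$
\|\langle v\rangle^2\mu\,(Pf-g)(t)\|+\Big|\int_0^t(\phi-\phi[g])\Big|_0\le C\big(\varepsilon+|\lambda^2-\lambda_0^2|+\|Pf_0-g_0\|\big).
$$

Thus the solution exists for a number of gyroperiods of order $1/\varepsilon$, even when $\lambda=0$. Bernstein waves as large as the gyrokinetic fluctuation change its evolution only by $O(\varepsilon)$. No non-resonance condition is needed.

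**Theorem 2 (prepared data, whole lifespan).** Let $g$ solve (GK) on any interval $[0,T]$, and put $f^g=g+\mu(P\phi[g]-\phi[g])$. For every $B_0$ there are $\delta_0,C>0$ such that, if $\|f_0\|_s\le B_0$ and
$$\delta:=\varepsilon+|\lambda^2-\lambda_0^2|+\|f_0-f^g(0)\|_2\le\delta_0,$$
then (V)–(P) has a unique solution on $[0,T]$, and
$$\sup_{[0,T]}\Big(\|\langle v\rangle^2\mu\,(f-f^g)\|+|\phi-\phi[g]|_0\Big)\le C\delta .$$

Next let $\nu_0=\log n_0\in H^\infty(\mathbb R^2)$, and let $\Psi\in C([0,T];H^\infty(\mathbb R^2))$ solve the Hasegawa–Mima equation
$$\partial_tq-\nabla^\perp\Psi\cdot\nabla q=0,\qquad q=\Psi-\Delta\Psi+\nu_0.\tag{HM}$$
Such solutions exist for every $T$ and every $H^\infty$ datum, by the classical argument for the two-dimensional Euler equation.

**Corollary 3 (Vlasov to Hasegawa–Mima).** Take $\mathbb X=\mathbb R^2\times\mathbb T$, $\nu=\nu_0(\sqrt\tau x_\perp)$, $\lambda_0=0$ and
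$$g_0=\mu\,q(0,\sqrt\tau X_\perp),\qquad f_0=g_0+\mu(P\phi[g_0]-\phi[g_0]).$$
There are $\tau_0,C>0$, depending only on $\Psi,\nu_0,T$, with the following property. If $\tau\le\tau_0$ and $\varepsilon+\lambda^2$ is small enough in terms of $\tau$, then the solution of (V)–(P) exists on $[0,T]$ and
$$\sup_{[0,T]}\|\tau\phi(t,\cdot/\sqrt\tau)-\Psi(t)\|_{L^2(\mathbb R^2)}\le C\tau+C_\tau(\varepsilon+\lambda^2).$$

We do not treat curved magnetic fields, electromagnetic fluctuations, or profiles that vary by more than $O(\varepsilon)$ across the domain.

### 1.4 Method

There are three obstacles.

1. When $\lambda=0$ the force loses a derivative. We recover it by adding to the energy a bounded operator whose commutator with the linearized operator is positive (§3). This use of a modified energy follows Doi [Do]. The free-transport part of the operator adapts the multiplier method for averaging lemmas [JLT, AL]. A new corrector handles the self-consistent field.
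2. Velocity derivatives do not commute with the singular operator. We replace them by an elliptic family of operators that create no singular source terms (§4).
3. Bernstein waves may resonate. Their effect on $Pf$ turns out to be $\varepsilon$ times a time derivative, up to $O(\varepsilon)$, with no small divisors (§6). This is an Eulerian relative of the formal Lie transforms of [DKOL].

## 2. Preliminaries

A *monomial of order $j$*, written $Z_j$, is a product of $j$ of the operators $\partial_{x_i},\partial_{v_i},v_i$. The norm $\|u\|_j$ is equivalent to the sum of $\|Zu\|$ over monomials of order at most $j$. For $j\ge4$, $\mathcal H^j$ is an algebra contained in $L^\infty$.

If $i,j\le s$ and $i+j\le s+2$, then $\min(i,j)\le s-3$. Since $H^2(\mathbb X)\subset L^\infty$, for $a=a(x)$ we get
$$\|(\nabla_x^ia)\,Z_ju\|\lesssim|a|_{s-1}\|u\|_s+|a|_s\|u\|_{s-1}.\tag{2.1}$$

Define
$$|a|_*=|\langle\nabla_\varepsilon\rangle^{1/2}a|_0,\qquad\|u\|_Y=\|\langle\nabla_\varepsilon\rangle^{1/2}\langle\nabla_v\rangle^{-2}u\|,\qquad\|u\|_{Y'}=\|\langle\nabla_\varepsilon\rangle^{-1/2}\langle\nabla_v\rangle^{2}u\|.$$
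Multiplication by a scalar or operator-valued $W^{1,\infty}_x$ function is bounded on $\langle\nabla_\varepsilon\rangle^{-\theta}L^2$ for $\theta=0,1$, uniformly in $\varepsilon\le1$. By interpolation and duality the same holds for $\theta=\pm\frac12$. In particular,
$$|\rho[u]|_*\lesssim\|u\|_Y,\qquad\|\nabla_\varepsilon a\cdot G\|_{Y'}\lesssim|a|_*\|G\|_{W_x^{1,\infty}H^2_v},\qquad \|G\|_{W_x^{1,\infty}H^2_v}\lesssim\|G\|_5.\tag{2.2}$$

Let $K=(\tau-\lambda^2\nabla_\varepsilon\cdot\nabla_\varepsilon)^{-1}$. Its symbol lies in $[0,1/\tau]$. Equation (P) reads
$$\phi=K(\rho[f]-\nu)+\varepsilon r,\qquad r=-K\,\frac{e^{\varepsilon y}-1-\varepsilon y}{\varepsilon^2},\qquad y=\tau\phi+\nu.\tag{2.3}$$

**Lemma 4.** Let $\|f\|_{s-1}\le B$ and $\varepsilon\le\varepsilon_0(B)$. Then (P) has a unique solution in $H^2$, and
$$|\phi|_{s-1}+|r|_{s-1}\le C(B),\qquad|\phi|_s+|r|_s\le C(B)(1+\|f\|_s).$$
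If $f$ solves (V), then $|\varepsilon\partial_t\phi|_2\le C(B)$. If $f$ and $\phi$ are smooth and $|\alpha|=s$, then
$$|\partial_x^\alpha\phi|_*+|\partial_x^\alpha r|_*\le C(B)\big(|\partial_x^\alpha\rho[f]|_*+1+\|f\|_s\big).\tag{2.4}$$

*Proof.* Uniqueness follows from the monotonicity of the exponential. The map $y\mapsto r$ is bounded and Lipschitz on balls of the algebra $H^{s-1}$, uniformly in $\varepsilon$. So (2.3) is solved by contraction, which gives the first bound.

The function $b=(e^{\varepsilon y}-1)/\varepsilon$ is bounded in $H^{s-1}$. Any first derivative in $x$ or $t$ satisfies
$$\partial\phi=K(\partial\rho-\partial\nu)+\varepsilon\partial r,\qquad\partial r=-K(b\,\partial y),\qquad\partial b=(1+\varepsilon b)\partial y.$$
Using difference quotients and absorbing the $O(\varepsilon)$ term in $H^{s-1}$ gives the $H^s$ bound for $\phi$, $r$ and $b$. The bound on $\varepsilon\partial_t\phi$ follows in the same way from the continuity equation $\varepsilon\partial_t\rho=-\nabla_\varepsilon\cdot\int v\mu f\,dv$.

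Finally, $\partial^\alpha r+K(b\,\partial^\alpha y)$ is $K$ applied to a combination of products $\partial^\beta b\,\partial^{\alpha-\beta}y$ with $0<|\beta|<s$. Its $H^1$ norm is at most $C(B)(1+\|f\|_s)$. Multiplication by $b$ is bounded for $|\cdot|_*$, so absorption gives (2.4). ∎

## 3. A linear estimate without loss of derivatives

In this section $K$ is any Fourier multiplier in $x$ with symbol $c(k)\in[0,1/\tau]$. The choice $K=0$ is allowed. Put
$$\Pi u=\rho[u]\mu,\qquad\mathcal L=\mathcal T_\varepsilon(1+K\Pi)=\mathcal T_\varepsilon+v\cdot\nabla_\varepsilon K\Pi .$$

**Lemma 5.** There is a self-adjoint operator $Q$, bounded on $L^2$ and on $Y$, such that for $u\in\mathcal H^2$ and real vector fields $E=E(x)$,
$$2\operatorname{Re}\langle Qu,\mathcal Lu\rangle\ge\tfrac14\|u\|_Y^2-C\|u\|^2,\qquad|\operatorname{Re}\langle Qu,E\cdot\nabla_vu\rangle|\le C|E|_3\|u\|^2.$$
All bounds are uniform in $\varepsilon\le1$ and $K$.

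*Proof.* Let $(k,\eta)$ be dual to $(x,v)$, and put $\xi=(k_1,k_2,\varepsilon k_3)$. On the Fourier side, $\mathcal T_\varepsilon$ is $-\xi\cdot\nabla_\eta+\eta^\perp\cdot\nabla_\eta$.

*Step 1: transport.* For $R\ge1$, to be chosen, set
$$p(\xi,\eta)=\frac{\xi\cdot\eta}{\langle\eta/R\rangle\Lambda},\qquad\Lambda=(1+|\xi|^2+|\eta|^2)^{1/2},\qquad W=\langle\eta/R\rangle^{-3/2}.$$
We use the same letters for the Fourier multipliers. We have
$$|p|\le\min(R,|\eta|),\qquad|\eta^\perp\cdot\nabla_\eta p|\le R,\qquad|\eta||\nabla_\xi p|\le2R.$$
Since $|\xi|^2/\Lambda\ge|\xi|-\langle\eta\rangle$ and $\langle\eta\rangle W^2\le R$,
$$\xi\cdot\nabla_\eta p\ge\frac{|\xi|^2}\Lambda W^2-R\ge|\xi|W^2-2R .$$

At frequency $k$, the field term in $\mathcal Lu$ is $ic\,\rho[u]\,(\xi\cdot v)\mu$. Because $|p|/W\le\langle\eta\rangle^{5/2}$, twice its pairing with $pu$ has modulus at most $|\xi|\big(\frac12\|Wu\|^2+C_1|\rho[u]|^2\big)$. Here **$C_1$ depends on $\tau$ but not on $R$**. So at each frequency $k$, with norms in $L^2_v$,
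$$2\operatorname{Re}\langle pu,\mathcal Lu\rangle\ge|\xi|\big(\tfrac12\|Wu\|^2-C_1|\rho[u]|^2\big)-3R\|u\|^2.\tag{3.1}$$

The operator $E\cdot\nabla_v$ is skew. The commutator $[p,E\cdot\nabla_v]$ has Fourier kernel
$$\big(p(\xi,\eta)-p(\xi',\eta)\big)\,i\eta\cdot\hat E(k-k'),$$
which is bounded by $2R|k-k'||\hat E(k-k')|$. Young's inequality gives $|\operatorname{Re}\langle pu,E\cdot\nabla_vu\rangle|\lesssim R|E|_3\|u\|^2$.

*Step 2: the density is small on average.* Fix $k$ with $\xi\neq0$ and put $\omega=\xi/|\xi|$. Then $\mathcal L=i|\xi|L+\Omega$, where $L=(\omega\cdot v)(1+c\Pi)$. The operator $L$ is self-adjoint on $L^2_v$ for the inner product $(u,u')_c=\langle(1+c\Pi)u,u'\rangle$.

It has no eigenvalues. Indeed, $Lu=\beta u$ means $(\omega\cdot v-\beta)u=-c\rho[u](\omega\cdot v)\mu$. If $c\rho[u]=0$, then $u=0$. Otherwise $u\in L^2$ forces $\beta=0$. Then $u=-c\rho[u]\mu$, so $(1+c)\rho[u]=0$, a contradiction.

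Put $\rho_\sigma(u)=\rho[e^{-i\sigma L}u]=(1+c)^{-1}(u,e^{i\sigma L}\mu)_c$, and
$$G_\ell(u)=\frac1\ell\int_0^\ell|\rho_\sigma(u)|^2d\sigma .$$
The operator associated with this form has squared Hilbert–Schmidt norm
$$(1+c)^{-4}\ell^{-2}\iint_{[0,\ell]^2}|(e^{i(\sigma-\sigma')L}\mu,\mu)_c|^2d\sigma\,d\sigma'.$$
This tends to zero as $\ell\to\infty$, by Wiener's theorem: the Fourier transform of a finite measure without atoms tends to zero in quadratic Cesàro mean.

So we can choose $\ell$ such that the form $G_\ell$ has norm less than $\delta_1:=1/(16C_1)$ on $L^2_v$. This norm is independent of $\omega$, by rotation. It is continuous in $c$, because $(\omega\cdot v)\Pi$ is bounded. By compactness of $[0,1/\tau]$, we may take $\ell=\ell(c)$ piecewise constant with finitely many values.

Write $\rho_\sigma(u)=\langle u,q_\sigma\rangle$. Duhamel's formula for the adjoint group gives
$$q_\sigma=e^{i\sigma\omega\cdot v}\mu+ic\int_0^\sigma\langle q_{\sigma'},(\omega\cdot v)\mu\rangle\,e^{i(\sigma-\sigma')\omega\cdot v}\mu\,d\sigma'.$$
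Hence the $q_\sigma$ with $\sigma\le\ell(c)$ form a bounded set of Schwartz functions, uniformly in $\omega$ and $c$.

Since $0\le W^{-1}-1\le|\eta|^2/R^2$, we can now fix $R$ so that $\|(W^{-1}-1)q_\sigma\|^2\le\delta_1$ for all of them. From $\rho_\sigma(u)=\rho_\sigma(Wu)+\langle Wu,(W^{-1}-1)q_\sigma\rangle$ we get
$$G_\ell(u)\le4\delta_1\|Wu\|^2=\frac1{4C_1}\|Wu\|^2.\tag{3.2}$$

*Step 3: the corrector.* At each frequency with $\xi\ne0$ define
$$\mathcal Bu=\int_0^\ell(1-\sigma/\ell)\langle u,q_\sigma\rangle q_\sigma\,d\sigma,$$
and set $\mathcal B=0$ at $\xi=0$. Since $\rho_\sigma(iLu)=-\partial_\sigma\rho_\sigma(u)$, integration by parts in $\sigma$ gives
$$2\operatorname{Re}\langle\mathcal Bu,iLu\rangle=|\rho[u]|^2-G_\ell(u).\tag{3.3}$$
The operator $\mathcal B$ maps $H^{-2}_v$ into the Schwartz class, uniformly in $k$. So it is bounded on $L^2$ and $Y$. Integration by parts in $v$ gives $|\langle\mathcal Bu,\Omega u\rangle|\lesssim\|u\|^2$ and $|\langle\mathcal Bu,E\cdot\nabla_vu\rangle|\lesssim\|E\|_\infty\|u\|^2$.

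Take $Q=p+C_1\mathcal B$. By (3.1)–(3.3), at each frequency
$$2\operatorname{Re}\langle Qu,\mathcal Lu\rangle\ge\tfrac14|\xi|\|Wu\|^2-C\|u\|^2.$$
Since $W\ge\langle\eta\rangle^{-2}$, summing or integrating over $k$ finishes the proof. ∎

**Proposition 6.** Suppose $|\phi|_4+\|\varepsilon\partial_t\phi\|_\infty\le B$. Let $u\in L_t^\infty\mathcal H^2\cap\mathrm{Lip}_tL^2$ solve
$$\partial_tu+\varepsilon^{-1}\mathcal Lu+\nabla_\varepsilon\phi\cdot A^*u=S_1+S_2,\qquad\|S_1\|\le d(t),\quad\|S_2\|_{Y'}\le B\|u\|_Y+d(t).$$
If $\varepsilon\le\varepsilon_0(B)$, then, with $C_0$ independent of $B$,
$$\|u(t)\|^2\le C_0\|u(0)\|^2+C(B)\int_0^t(\|u\|^2+d^2).$$

*Proof.* The substitution $U=e^{\varepsilon\phi/2}u$ removes the unbounded term $\frac12v\cdot\nabla_\varepsilon\phi$:
$$\partial_tU+\varepsilon^{-1}\mathcal LU-\nabla_\varepsilon\phi\cdot\nabla_vU=S_1'+S_2'.$$
With $\mathcal V=v\cdot\nabla_\varepsilon K\Pi$, the sources are
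$$S_1'=e^{\varepsilon\phi/2}S_1+\tfrac12\varepsilon\partial_t\phi\,U,\qquad S_2'=e^{\varepsilon\phi/2}S_2+\varepsilon^{-1}\big(\mathcal V-e^{\varepsilon\phi/2}\mathcal Ve^{-\varepsilon\phi/2}\big)U .$$
The operator $\mathcal V:Y\to Y'$ is bounded, and $e^{\pm\varepsilon\phi/2}-1=O(\varepsilon B)$ in $W^{1,\infty}$. So for some $C_2=C_2(B)$,
$$\|S_1'\|\le C_2(\|U\|+d),\qquad\|S_2'\|_{Y'}\le C_2(\|U\|_Y+d).$$

Consider the energy
$$\mathcal E=\langle(1+K\Pi+\varepsilon\kappa Q)U,U\rangle.$$
If $\varepsilon\kappa$ is small, the operator in it is at least $\frac12$. Its norms on $L^2$ and $Y$ are at most a constant $C_3$ independent of $B$ and $\kappa$.

Since $\mathcal T_\varepsilon$ is skew, $\operatorname{Re}\langle(1+K\Pi)U,\mathcal LU\rangle=0$. Integration by parts in $v$ gives $|\operatorname{Re}\langle(1+K\Pi)U,\nabla_\varepsilon\phi\cdot\nabla_vU\rangle|\le C(B)\|U\|^2$. By Lemma 5,
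$$\mathcal E'\le\Big(3C_2C_3-\frac\kappa4\Big)\|U\|_Y^2+C(B)(1+\kappa)(\|U\|^2+d^2).$$
Choose $\kappa=12C_2C_3$, then $\varepsilon_0(B)$, and integrate in time. ∎

## 4. Uniform existence

From now on $K$ is as in §2. Define
$$\square=A_1^2+A_2^2+2\nabla^\perp\cdot A .$$
After conjugation by $\mu$, this is Ásgeirsson's ultrahyperbolic operator $\Delta_{v_\perp}-\Delta_{X_\perp}$ in guiding-centre coordinates. It commutes with the gyration and annihilates the field term.

**Lemma 7.** We have
$$\square\mathcal L=\mathcal T_\varepsilon\square,\qquad A_3^s\mathcal L=\mathcal T_\varepsilon A_3^s+s\varepsilon\,\partial_zA_3^{s-1}.\tag{4.1}$$
Moreover, uniformly in $\varepsilon$ and $\lambda$,
$$\|w\|_s\simeq\|w\|+\|\nabla_x^sw\|+\|\mathcal L^mw\|+\|\square^mw\|+\|A_3^sw\|.\tag{4.2}$$

*Proof.* We have $A\Pi=0$, $[A_3,\mathcal T_\varepsilon]=\varepsilon\partial_z$, and $[A_\perp,\mathcal T_\varepsilon]=\nabla_\perp-(A_2,-A_1)$. Hence
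$$[A_1^2+A_2^2,\mathcal T_\varepsilon]=2A_\perp\cdot\nabla_\perp=-[2\nabla^\perp\cdot A,\mathcal T_\varepsilon],$$
and (4.1) follows.

In (4.2) only the bound on $\|w\|_s$ needs proof. Put $a_\pm=(A_1\mp iA_2)/\sqrt2$. Then $a_+,a_-,A_3$ are independent annihilation operators, and
$$A_1^2+A_2^2=2a_+a_-,\qquad i\Omega=a_+^*a_+-a_-^*a_- .$$
Use the Hermite basis with occupation numbers $(n_+,n_-,n_3)$. Each of $(a_+a_-)^m$, $\Omega^m$, $A_3^{2m}$ sends this basis to an orthogonal family. The squared norms are, respectively,
$$(n_+)_m(n_-)_m,\qquad|n_+-n_-|^{2m},\qquad(n_3)_{2m},$$
where $(n)_j$ is the falling factorial.

One plus their sum is $\gtrsim(1+n_++n_-+n_3)^{2m}$. To see this, use the first quantity when $n_+$ and $n_-$ are large and within a factor 2 of each other, and the second when they are not comparable. Thus
$$\|(1+N)^mw\|\lesssim\|w\|+\|(A_1^2+A_2^2)^mw\|+\|\Omega^mw\|+\|A_3^sw\|.$$
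Every term of $\mathcal L^m-\Omega^m$ and of $\square^m-(A_1^2+A_2^2)^m$ contains $j\ge1$ derivatives in $x$. Applied to $w$, it is bounded by
$$C\|\langle\nabla_x\rangle^j(1+N)^{(s-j)/2}w\|\le\beta\|w\|_s+C_\beta\|\langle\nabla_x\rangle^sw\|$$
for every $\beta>0$. Taking $\beta$ small proves (4.2). ∎

**Proposition 8.** Let $f$ be a smooth solution of (V)–(P) with $\|f\|_{s-1}\le B$ on $[0,t]$, and let $\varepsilon\le\varepsilon_0(B)$. Then, with $C_0$ independent of $B$,
$$1+\|f(t)\|_s^2\le C_0(1+\|f_0\|_s^2)e^{C(B)t}.$$

*Proof.* Put $\rho_*=(1+K)^{-1}K\nu$ and $w=f-\rho_*\mu$. Then $f+\phi\mu=(1+K\Pi)w+\varepsilon r\mu$, so
$$\partial_tw+\varepsilon^{-1}\mathcal Lw+\nabla_\varepsilon\phi\cdot A^*w=-\mu\,v\cdot(\nabla_\varepsilon r+\rho_*\nabla_\varepsilon\phi).\tag{4.3}$$
We apply Proposition 6, with $d=C(B)(1+\|f\|_s)$, to each term on the right of (4.2). For $w$ itself the source is bounded in $L^2$.

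For $u=\partial_x^\alpha w$ with $|\alpha|=s$, take
$$S_2=-\nabla_\varepsilon\partial^\alpha\phi\cdot A^*f-\mu\,v\cdot\nabla_\varepsilon\partial^\alpha r .$$
By (2.2) and (2.4), $\|S_2\|_{Y'}\le C(B)\|u\|_Y+d$. All other Leibniz terms are bounded in $L^2$ by $d$, by (2.1).

Now let $u=Zw$ with $Z\in\{\mathcal L^m,\square^m,A_3^s\}$. For $Z=\mathcal L^m$ the singular operator in the equation for $u$ is again $\mathcal L$. For the other two it is $\mathcal T_\varepsilon$, by (4.1), and we use Proposition 6 with $K=0$. The extra term $s\,\partial_zA_3^{s-1}w$ is bounded by $d$.

Each $Z$ contains at most $m$ derivatives in $x$. So $Z$ applied to the right side of (4.3) is bounded by $d$. It remains to bound $[Z,\nabla_\varepsilon\phi\cdot A^*]w$.

For the differential operators $\mathcal T_\varepsilon^m$, $\square^m$ and $A_3^s$, this commutator is a sum of terms $(\nabla_x^i\phi)Z_jw$ with $i\le m+1$, $j\le s$ and $i+j\le s+2$. So (2.1) applies.

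Finally, $\mathcal L-\mathcal T_\varepsilon$ maps $\mathcal H^{j+1}$ to $\mathcal H^j$. Therefore $\mathcal L^m-\mathcal T_\varepsilon^m$ maps $\mathcal H^{j+s-1}$ to $\mathcal H^j$. The two terms of its commutator with $\nabla_\varepsilon\phi\cdot A^*$ are then separately bounded by $d$, again by (2.1).

Sum the estimates and use (4.2) and Gronwall's lemma. ∎

**Existence for (V)–(P).** First let $\lambda>0$ and $f_0\in\bigcap_j\mathcal H^j$. For fixed $\varepsilon$ and $\lambda$, equation (P) gains two derivatives. The classical iteration then gives a local smooth solution: solve the linear Vlasov equation by characteristics, with the potential of the previous iterate, and contract in $L^2$.

The bounds for this iteration come from commuting with monomials and using the weight $e^{\varepsilon\phi/2}$ as in Proposition 6. The time derivative of the weight is controlled because each iterate satisfies the continuity equation. For $j\ge s$, the resulting differential inequality for $\|f\|_j$ is linear, with a coefficient depending on $\varepsilon$, $\lambda$ and $\|f\|_{j-1}$. So the smooth solution continues as long as $\|f\|_{s-1}<B$.

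Take $B^2=4C_0(1+B_0^2)$ and $T=(\log2)/C(B)$. Proposition 8 and continuity give existence on $[0,T]$, with $\|f\|_s\le B$.

In general, approximate $f_0$ in $\mathcal H^s$ by smooth data, and $\lambda$ by positive numbers. At fixed $\varepsilon$ the solutions are bounded in $L_t^\infty\mathcal H^s\cap\mathrm{Lip}_t\mathcal H^{s-2}$, and the potentials in $L_t^\infty H^s\cap\mathrm{Lip}_tH^2$. By Arzelà–Ascoli, a subsequence converges locally to a solution with the same bounds.

**Stability and uniqueness.** Let $f,\tilde f$ be solutions bounded by $B$ in $\mathcal H^{s-1}$, with $\varepsilon\le\varepsilon_0(B)$. Then $u=f-\tilde f$ solves the equation of Proposition 6, with $S_1=0$ and
$$S_2=-\nabla_\varepsilon(\phi-\tilde\phi)\cdot A^*\tilde f-\mu\,v\cdot\nabla_\varepsilon(r-\tilde r).$$
By (2.3), $\phi-\tilde\phi=K\rho[u]+\varepsilon(r-\tilde r)$ and $r-\tilde r=-K(\bar b\,(\phi-\tilde\phi))$, with $\|\bar b\|_{W^{1,\infty}}\le C(B)$. So $\|S_2\|_{Y'}\le C(B)\|u\|_Y$, and
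$$\|(f-\tilde f)(t)\|\le Ce^{C(B)t}\|(f-\tilde f)(0)\|.$$
Solutions are continuous in $\mathcal H^{s-1}$, so this gives uniqueness by a continuity argument. Comparing $f$ with its time translates also gives
$$\|\partial_tf(t)\|\le Ce^{C(B)t}\|\partial_tf(0)\|.\tag{4.4}$$

## 5. Stability of the gyrokinetic system

The flow of $\mathcal T$ is linear and measure-preserving, and it acts on $v$ by rotation. So $P$ and
$$\mathcal I=\frac1{2\pi}\int_0^{2\pi}(\theta-\pi)e^{\theta\mathcal T}d\theta$$
are bounded on every $\mathcal H^j$. They commute with $\nabla_x$, $v_3$ and $\mu$. With $P'=1-P$ we have $\mathcal T\mathcal I=\mathcal I\mathcal T=P'$. For fixed $v$, the function $Pa$ is an average of translates of $a(x)$, so it inherits all Sobolev and $L^\infty$ bounds of $a$.

Put
$$\mathcal G(\psi,\gamma)=v_3\mu\,\partial_zP\psi-\nabla^\perp P\psi\cdot\nabla_x\gamma .$$
Then (GK) reads $\partial_tg+v_3\partial_zg+\mathcal G(\phi[g],g)=0$. The next lemma uses twice the gain of half a derivative by $J_0$, a gain also exploited in [GHN, HN].

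**Lemma 9.** Let $g$ solve (GK) on $[0,T]$, and suppose $\|g\|_s+|\psi|_4\le B$. Let $\gamma=P\gamma$, with $\langle v\rangle\gamma\in L^\infty_tL^2_vH^1_x$, solve $\partial_t\gamma+v_3\partial_z\gamma+\mathcal G(\psi,\gamma)=0$. Then
$$\sup_{[0,T]}\|\gamma-g\|\le C(B,T)\Big(\|(\gamma-g)(0)\|+\sup_{[0,T]}|\psi-\phi[\gamma]|_1\Big).$$

*Proof.* Put $u=\gamma-g$, $\zeta=D^{-1}\rho[u]$ and $e=\psi-\phi[\gamma]$. From $J_0(r)^2\lesssim1/r$ and $\int\langle v\rangle^{-4}|v_\perp|^{-1}dv<\infty$ we get
$$\|\langle v\rangle^{-2}|\nabla_\perp|^{1/2}Pa\|\lesssim|a|_0 .$$
Since $\langle\rho[u],a\rangle=\langle u,\mu Pa\rangle$, duality gives $\big||\nabla_\perp|^{1/2}\rho[u]\big|_0\lesssim\|u\|$. As $D\ge\tau$, these two bounds imply
$$\|\langle v\rangle^{-2}\nabla_\perp P\zeta\|\lesssim\|u\|.\tag{5.1}$$

The difference satisfies
$$\partial_tu+v_3\partial_z(u+\mu P\zeta)=\nabla^\perp P\psi\cdot\nabla_xu+\nabla^\perp P\zeta\cdot\nabla_xg-\mathcal G(e,g).$$
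Pair this with $u+\mu P\zeta$. Since $\langle\partial_tu,\mu P\zeta\rangle=\langle D\partial_t\zeta,\zeta\rangle$, we obtain
$$\frac12\frac d{dt}\big(\|u\|^2+\langle D\zeta,\zeta\rangle\big)=-\langle u,\mu\nabla^\perp P\psi\cdot\nabla_xP\zeta\rangle+\big\langle\nabla^\perp P\zeta\cdot\nabla_xg-\mathcal G(e,g),\,u+\mu P\zeta\big\rangle.$$
Use (5.1) and $\|\langle v\rangle^2\nabla_xg\|_\infty\lesssim\|g\|_7$. The right side is at most $C(B)\|u\|(\|u\|+|e|_1)$. Since $0\le\langle D\zeta,\zeta\rangle\le\|u\|^2/\tau$, Gronwall's lemma concludes. ∎

Taking $\psi=\phi[\gamma]$ gives uniqueness for (GK).

## 6. The normal form and the limit

Let $f$ solve (V)–(P) on $[0,T]$ with $\|f\|_s\le B$ and $\varepsilon\le\varepsilon_0(B)$. Implicit constants in this section depend on $B$ and $T$. Put
$$\varepsilon'=\varepsilon+|\lambda^2-\lambda_0^2|,\qquad\gamma=Pf,\qquad h=f+\phi\mu,\qquad\sigma=\mathcal If,\qquad\chi=D^{-1}\rho[\sigma].$$
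Equation (V) says
$$\mathcal Th=-\varepsilon\partial_tf-\varepsilon\mathcal R,\qquad\mathcal R=v_3\partial_zh+\nabla_\varepsilon\phi\cdot A^*f=O_{\mathcal H^6}(1).\tag{6.1}$$
Applying $P$ and $\mathcal I$ gives
$$\partial_t\gamma=O_{\mathcal H^6}(1),\qquad P'h=-\varepsilon\partial_t\sigma+O_{\mathcal H^6}(\varepsilon).\tag{6.2}$$
By the definition of $h$ and by (P),
$$f=\gamma+\mu(P\phi-\phi)+P'h,\qquad(\tau-\lambda_0^2\Delta_\perp)\phi=\rho[f]-\nu+O_{H^6}(\varepsilon').\tag{6.3}$$
Insert the first identity into the second. The term $\rho[\mu(P\phi-\phi)]=(\Gamma_0-1)\phi$ is the polarization density, and we get
$$\phi=\phi[\gamma]+D^{-1}\rho[P'h]+O_{H^6}(\varepsilon')=\phi[\gamma]-\varepsilon\partial_t\chi+O_{H^6}(\varepsilon').\tag{6.4}$$

**Lemma 10.** There is $\Xi$, bounded in $L_t^\infty\mathcal H^7$, such that
$$\mu\big(\partial_t\gamma+v_3\partial_z\gamma+\mathcal G(\phi[\gamma],\gamma)\big)=\varepsilon\partial_t\Xi+O_{\mathcal H^5}(\varepsilon').\tag{6.5}$$

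*Proof.* In the coordinates $(X,v)$ define the Poisson bracket
$$\{a,b\}=\nabla_v^\perp a\cdot\nabla_vb-\nabla_X^\perp a\cdot\nabla_Xb,$$
so that $\mathcal T=\{|v|^2/2,\cdot\}$. Put $\mathcal N(a,b)=\{a/\mu,\mu b\}$. In the coordinates $(x,v)$,
$$\mathcal N(a,b)=A_\perp a\cdot\nabla_\perp b+\nabla_\perp a\cdot A^*_\perp b-A_2a\,A_1^*b+A_1a\,A_2^*b .$$
So $\mathcal N$ maps $\mathcal H^{j+1}\times\mathcal H^{j+1}$ to $\mathcal H^j$ for $j\ge4$, and $\mathcal N(\phi\mu,f)=\mu\nabla_\perp\phi\cdot A_\perp^*f$.

Rotations of $v_\perp$ preserve the bracket and $\mu$. Also $\{a,M\}=M\mathcal Ta$. These two facts give
$$\mathcal T\mathcal N(a,b)=\mathcal N(\mathcal Ta,b)+\mathcal N(a,\mathcal Tb),\qquad\mathcal N(a,b)+\mathcal N(b,a)=\mathcal T(ab).$$
Hence $\bar{\mathcal N}=P\mathcal N$ is antisymmetric and satisfies $\bar{\mathcal N}(\mathcal Ta,b)=-\bar{\mathcal N}(a,\mathcal Tb)$. Therefore
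$$\bar{\mathcal N}(a,b)=\mathcal N(Pa,Pb)+\bar{\mathcal N}(P'a,P'b),\qquad\bar{\mathcal N}(a,\mathcal Tb)=\bar{\mathcal N}(b,\mathcal Ta).$$

Apply the first identity with $a=\phi\mu$ and $b=f$. The slow part is $\mathcal N(\mu P\phi,\gamma)=-\mu\nabla^\perp P\phi\cdot\nabla_x\gamma$.

For the fast part, $P'f=\mathcal T\sigma$. By (6.2), $P'(\phi\mu)=-\mathcal T\sigma-\varepsilon\partial_t\sigma+O_{\mathcal H^6}(\varepsilon)$. The term $\bar{\mathcal N}(\mathcal T\sigma,\mathcal T\sigma)$ vanishes by antisymmetry. The second identity then gives
$$\bar{\mathcal N}\big(P'(\phi\mu),P'f\big)=-\frac\varepsilon2\,\partial_t\bar{\mathcal N}(\sigma,\mathcal T\sigma)+O_{\mathcal H^5}(\varepsilon).$$

Multiply (V) by $\mu$ and apply $P$. The parallel nonlinearity $\varepsilon\,\partial_z\phi\,A_3^*f$ is $O(\varepsilon)$, so
$$\mu\big(\partial_t\gamma+v_3\partial_z\gamma+\mathcal G(\phi,\gamma)\big)=\frac\varepsilon2\,\partial_t\bar{\mathcal N}(\sigma,\mathcal T\sigma)+O_{\mathcal H^5}(\varepsilon).$$
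Finally insert (6.4). Since $\partial_t\gamma=O_{\mathcal H^6}(1)$, we have $\mu\mathcal G(\partial_t\chi,\gamma)=\partial_t\big(\mu\mathcal G(\chi,\gamma)\big)+O_{\mathcal H^5}(1)$. This proves (6.5) with
$$\Xi=\tfrac12\bar{\mathcal N}(\sigma,P'f)+\mu\,\mathcal G(\chi,\gamma).\qquad∎$$

**Proposition 11.** If $g$ solves (GK) on $[0,T]$ with $\|g\|_s\le B$, then on $[0,T]$
$$\|\langle v\rangle^2\mu(\gamma-g)\|+|\phi[\gamma]-\phi[g]|_0\lesssim\varepsilon'+\|Pf_0-g(0)\|.$$

*Proof.* The quotient $\Xi/\mu$ need not lie in $L^2$, so we pass through an intermediate function. Put $\psi=\phi[\gamma]$ and $V=v_3e_3-\nabla^\perp P\psi$. Let $\gamma^\flat$ solve the linear problem
$$\partial_t\gamma^\flat+V\cdot\nabla_x\gamma^\flat=-v_3\mu\,\partial_zP\psi,\qquad\gamma^\flat(0)=\gamma(0).$$
For each $v$, the field $V$ is divergence-free and Lipschitz in $x$, with Lipschitz constant independent of $v$. Hence $\langle v\rangle\gamma^\flat\in L_t^\infty L^2_vH^1_x$. The problem is invariant under $e^{\theta\mathcal T}$, so $\gamma^\flat=P\gamma^\flat$.

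By Lemma 10, the function $e=\mu(\gamma-\gamma^\flat)-\varepsilon\Xi$ satisfies
$$\partial_te+V\cdot\nabla_xe=O_{\mathcal H^5}(\varepsilon')-\varepsilon V\cdot\nabla_x\Xi,\qquad e(0)=-\varepsilon\Xi(0).$$
The $H^1_x$ transport estimate, applied for each $v$, gives
$$\|\langle v\rangle^2\mu(\gamma-\gamma^\flat)\|_{L^2_vH^1_x}\lesssim\varepsilon'.$$
By Cauchy–Schwarz in $v$, it follows that $|\psi-\phi[\gamma^\flat]|_1\lesssim\varepsilon'$.

Lemma 9 now gives $\|\gamma^\flat-g\|\lesssim\varepsilon'+\|Pf_0-g(0)\|$. Adding the two estimates bounds $\gamma-g$. One more use of Cauchy–Schwarz bounds the potentials. ∎

**Proof of Theorem 1.** The statements of (a) about (V)–(P) were proved in §4, and uniqueness for (GK) in §5.

For existence for (GK), solve (V)–(P) with datum $g_0$ and $\lambda=\lambda_0$, and let $\varepsilon\to0$. By (6.2), $\gamma$ is bounded in $L_t^\infty\mathcal H^s\cap\mathrm{Lip}_t\mathcal H^6$. A subsequence converges to some $g$, strongly in $C_tH^1_{\rm loc}$ and weakly in $\mathcal H^s$ at each time. The potentials $\phi[\gamma]$ converge weakly to $\phi[g]$. So we may pass to the limit in (6.5) in the sense of distributions, and $g$ solves (GK). The equation gives $g\in\mathrm{Lip}_t\mathcal H^{s-2}$.

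Part (b) follows from Proposition 11 and the time integral of (6.4). ∎

**Proof of Theorem 2.** By the approximation argument of §4, it suffices to prove uniform bounds when $\lambda>0$ and $f_0$ is smooth. Let $B_1=\sup_{[0,T]}\|f^g\|_s$. For small $\delta$, interpolation gives $\|f_0\|_{s-1}\le B_1+\frac12$.

Work on the maximal subinterval $[0,t_1)\subset[0,T]$ on which $f$ exists and $\|f\|_{s-1}<B_1+1$. There Proposition 8 bounds $\|f\|_s$ in terms of $B_0$, $B_1$ and $T$.

We have $(\tau-\lambda_0^2\Delta_\perp)\phi[g]=\rho[f^g]-\nu$. Comparison with (6.3) gives $|\phi-\phi[g]|_2\lesssim\delta$ at $t=0$. Since $\mathcal T(f^g+\phi[g]\mu)=0$, we get $\|\mathcal Th(0)\|\lesssim\delta$. By (6.1) and (4.4), $\|\mathcal Th(t)\|\lesssim\delta$ for all $t<t_1$. Hence
$$\|P'h\|=\|\mathcal I\mathcal Th\|\lesssim\delta.$$
The estimate of the theorem on $[0,t_1)$ now follows from Proposition 11 and the first identities in (6.3) and (6.4).

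Splitting the velocity integral at $|v|=R$ gives $\|f-f^g\|\lesssim e^{R^2/4}\delta+R^{-s}$. Take $R$ large and then $\delta_0$ small. Interpolation with the $\mathcal H^s$ bound gives $\|f-f^g\|_{s-1}\le\frac12$. This improves the bound defining $t_1$, so the solution extends to $[0,T]$. ∎

## 7. Proof of Corollary 3

In this section constants are independent of $\tau\le1$. We look for a solution of (GK), with $\lambda_0=0$, of the form
$$g=\mu\,G(t,\sqrt\tau X_\perp,|v_\perp|),\qquad\phi[g]=\tau^{-1}\psi(t,\sqrt\tau x_\perp).$$
With $J=J_0(\sqrt\tau|v_\perp||\nabla|)$ and $D_\tau(k)=1+\tau^{-1}(1-\Gamma_0(\sqrt\tau k))$, the system becomes
$$\partial_tG=\nabla^\perp J\psi\cdot\nabla G,\qquad\psi=\psi[G]:=D_\tau^{-1}\Big(\int JG\,M\,dv-\nu_0\Big),\qquad G(0)=q(0).\tag{7.1}$$
By Theorem 2, it suffices to solve (7.1) on $[0,T]$ with $g\in L_t^\infty\mathcal H^s$ and $\|\psi-\Psi\|_{L^2}\le C\tau$.

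First insert in $\psi[G]$ a Fourier cutoff to $|k|\le n$, where $n\ge1/\tau$. Let $[G]_j$ denote the norm of $L^2(M\,dv;H^j(\mathbb R^2))$. The conserved quantity $[G]_0$ now controls all derivatives of $\psi$. So Picard iteration along characteristics gives a global smooth solution. We estimate it uniformly in $n$.

We have $1-\Gamma_0(k)\gtrsim\min(|k|^2,1)$ and $\Gamma_0(k)\lesssim\langle k\rangle^{-1}$. Treating $\sqrt\tau|k|\le1$ and $\sqrt\tau|k|\ge1$ separately gives $|k|\,\Gamma_0(\sqrt\tau k)\lesssim D_\tau(k)$. By Cauchy–Schwarz in $v$,
$$[\nabla J\psi[G]]_j\lesssim[G]_j+\|\nu_0\|_{H^{j+1}},\qquad[\nabla J(\psi[G]-\psi[G'])]_0\lesssim[G-G']_0.\tag{7.2}$$
Since $D_\tau\ge1$, the same bounds hold for $\|\psi[G]\|_{H^j}$ and $\|\psi[G]-\psi[G']\|_{L^2}$.

We also have $J_0(r)=1+O(r^2)$ and $D_\tau=1+|k|^2+O(\tau|k|^4)$, and the cutoff has symbol $1+O(\tau|k|)$. Therefore
$$\|\psi[q]-\Psi\|_{H^4}+[\nabla(J\psi[q]-\Psi)]_0\lesssim\tau.\tag{7.3}$$

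Consider the maximal initial subinterval of $[0,T]$ on which $\|\nabla^2(\psi-\Psi)\|_\infty\le1$. By (7.3) it is nontrivial for small $\tau$. On it $\nabla^2J\psi$ is bounded uniformly in $v$, and hence so is $\nabla G$. The standard commutator estimate for transport equations and (7.2) give
$$\frac d{dt}[G]_j\lesssim\|\nabla^2\psi\|_\infty[G]_j+\|\nabla G\|_\infty[\nabla J\psi]_j\lesssim1+[G]_j .$$
So all the norms $[G]_j$ and $\|\psi\|_{H^j}$ are bounded.

Next,
$$\partial_t(G-q)-\nabla^\perp J\psi\cdot\nabla(G-q)=\nabla^\perp(J\psi-\Psi)\cdot\nabla q .$$
By (7.2), (7.3) and Gronwall's lemma,
$$[G-q]_0+\|\psi-\Psi\|_{L^2}\lesssim\tau .$$
Interpolation with $H^8$ gives $\|\nabla^2(\psi-\Psi)\|_\infty\lesssim\sqrt\tau$. For small $\tau$ the subinterval is therefore all of $[0,T]$.

The same difference estimate shows that the solutions with cutoffs $n<n'$ differ by $O(1/n)$ in $[\,\cdot\,]_0$. Their limit solves (7.1) with the same bounds.

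Finally, $J\psi$ is an average of translates of $\psi\in L_t^\infty H^\infty$ by vectors linear in $v$. So all its $v$-derivatives are bounded in every $H^j(\mathbb R^2)$, uniformly in $v$. Differentiating the transport equation gives the same property for $G$. Hence $g\in L_t^\infty\mathcal H^s$, and Theorem 2 applies with $\delta=\varepsilon+\lambda^2$. ∎

## References

[AL] D. Arsénio, N. Lerner, *An energy method for averaging lemmas*, arXiv:2006.16058.

[BCY] I. Ben-Porat, G.-Q. Chen, D. Yuan, *Supercritical mean-field limit for magnetized Hamiltonian dynamics*, arXiv:2609.00598.

[BFH] M. Bostan, A. Finot, M. Hauray, *The effective Vlasov–Poisson system for strongly magnetized plasmas*, arXiv:1511.00169.

[BFT] F. Butori, F. Flandoli, Y. Tahraoui, *Hasegawa–Mima equation as limit of a magnetized pressureless Euler–Boltzmann system*, arXiv:2610.30788.

[BH] A. Brizard, T. S. Hahm, *Foundations of nonlinear gyrokinetic theory*, Rev. Mod. Phys. 79 (2007).

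[Bo] M. Bostan, *The Vlasov–Poisson system with strong external magnetic field. Finite Larmor radius regime*, Asymptot. Anal. 61 (2009).

[Br] Y. Brenier, *Convergence of the Vlasov–Poisson system to the incompressible Euler equations*, Comm. PDE 25 (2000).

[BW] J. Bedrossian, F. Wang, *The linearized Vlasov and Vlasov–Fokker–Planck equations in a uniform magnetic field*, arXiv:1805.10756.

[DKOL] D. Dubin, J. Krommes, C. Oberman, W. W. Lee, *Nonlinear gyrokinetic equations*, Phys. Fluids 26 (1983).

[Do] S. Doi, *On the Cauchy problem for Schrödinger type equations and the regularity of solutions*, J. Math. Kyoto Univ. 34 (1994).

[FC] E. Frieman, L. Chen, *Nonlinear gyrokinetic equations for low-frequency electromagnetic waves in general plasma equilibria*, Phys. Fluids 25 (1982).

[FR] F. Filbet, L. M. Rodrigues, *Asymptotics of the three dimensional Vlasov equation in the large magnetic field limit*, arXiv:1811.09087.

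[FS] E. Frénod, E. Sonnendrücker, *The finite Larmor radius approximation*, SIAM J. Math. Anal. 32 (2001).

[GH] P.-A. Giorgi, M. Hauray, *Well-posedness of a 2D gyrokinetic model with equal Debye length and Larmor radius*, arXiv:2207.04428.

[GHN] P. Ghendrih, M. Hauray, A. Nouri, *Derivation of a gyrokinetic model. Existence and uniqueness of specific stationary solutions*, arXiv:1004.5226.

[GSR] F. Golse, L. Saint-Raymond, *The Vlasov–Poisson system with strong magnetic field in quasineutral regime*, Math. Models Methods Appl. Sci. 13 (2003).

[HK1] D. Han-Kwan, *The three-dimensional finite Larmor radius approximation*, arXiv:0812.2528.

[HK2] D. Han-Kwan, *Quasineutral limit of the Vlasov–Poisson system with massless electrons*, arXiv:1004.0932.

[HKR] D. Han-Kwan, F. Rousset, *Quasineutral limit for Vlasov–Poisson with Penrose stable data*, arXiv:1508.07600.

[HN] M. Hauray, A. Nouri, *Well-posedness of a diffusive gyrokinetic model*, arXiv:1005.2104.

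[JLT] P.-E. Jabin, H.-Y. Lin, E. Tadmor, *Commutator method for averaging lemmas*, arXiv:2003.05047.

[Po] S. Possanner, *Gyrokinetics from variational averaging: existence and error bounds*, arXiv:1711.09620.
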